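# Volumes of Conway sums and periodic links without cusp-area estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futer, Kalfagianni and Purcell proved that a Conway sum of at least twelve prime alternating tangles, none an east–west twist, is hyperbolic, with volume bounded below in terms of the twist number. Their proof rests on a computer-assisted estimate of cusp area. We give a short, computer-free proof of a stronger statement, by reducing to sums in which one tangle alternates with its reflection. We also prove a stronger form of their bound for periodic links by a one-paragraph degree argument.

## 1. Results

We use the terminology of [FKP2].

- A tangle diagram lies in a square and ends at the four corners. It is *prime* if no simple closed curve in the square meeting it transversely in two points of edges encloses a crossing.
- An *east–west twist* is a single string of one or more crossings running from east to west.
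- The *Conway sum* of tangles joins them cyclically from west to east.
- Two crossings of a link diagram $D$ are equivalent if some simple closed curve meets $D$ in just those crossings. The number of classes is $\operatorname{tw}(D)$. It does not depend on the over/under information.

Call a tangle diagram *admissible* if it is connected, prime, alternating, and not an east–west twist. For prime diagrams, connectedness only excludes crossingless tangles, which are tacitly excluded in [FKP2] too.

Write $\operatorname{vol}(K)$ for the volume of $S^3\setminus K$. Let $v_3$ and $v_8$ be the volumes of the regular ideal tetrahedron and octahedron. For $\ell>2\pi$, define the increasing function
$$c(\ell)=\bigl(1-(2\pi/\ell)^2\bigr)^{3/2}.$$

### Previously known

The two basic volume inequalities of [FKP2] are as follows.

**Conway sums** [FKP2, Theorem 1.5]. A Conway sum $K$ of $n\ge 12$ admissible tangles, with diagram $D$, is hyperbolic, and
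$$\frac{v_8}{2}\;c\!\left(\frac{11.524+n\sqrt[4]{2}}{4}\right)(\operatorname{tw}(D)-3)\;\le\;\operatorname{vol}(K)\;<\;10v_3(\operatorname{tw}(D)-1).\tag{1}$$
The upper bound is the general estimate of Agol and D. Thurston [L, Appendix]. It is quoted in [FKP2], and we quote it likewise. The content of the theorem is hyperbolicity and the lower bound.

**Periodic links** [FKP2, Theorem 1.1]. If a hyperbolic link $K$ is invariant under a rotation of order $p\ge6$, with quotient link $K'$, then
$$\operatorname{vol}(K)\ge p\,\bigl(1-2\sqrt2\,\pi^2/p^2\bigr)^{3/2}\operatorname{vol}(K').\tag{2}$$
For a non-hyperbolic link, $\operatorname{vol}$ means the total volume of the hyperbolic pieces of the complement.

I know of no other proof of (1) in this generality in the literature.

### What is proved here

**Theorem A.** *Let $K$ be a Conway sum of $n\ge8$ admissible tangles, with diagram $D$. Let $m$ be the largest power of $2$ with $m\le n$. Then $K$ is hyperbolic, and*
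$$\operatorname{vol}(K)\ \ge\ \frac{v_8}{2}\,c(m)\,(\operatorname{tw}(D)-2).$$

This implies the lower bound in (1), because for $n\ge12$ we have
$$4m\ge 2n+2>11.524+n\sqrt[4]2 .$$
At $n=12$ the factor $c$ improves from about $0.011$ to about $0.237$.

**Theorem B.** *Let a link $K$ be invariant under a rotation of order $p\ge2$ whose axis is disjoint from $K$ or is a component of $K$. Let $K'$ be the quotient link. Then $\operatorname{vol}(K)\ge p\operatorname{vol}(K')$.*

The condition on the axis is automatic for $p>2$, so this implies (2). The census result and the Jones polynomial estimate [FKP2, Theorems 1.4 and 1.6] are separate statements and are not treated here.

### The simplification, and credit

The proof in [FKP2] encircles the Conway sum by a belt and shows that the meridian of the belt is long. The difficulty is that one tangle can force the belt cusp to be small in all the others. To compensate, [FKP2] proves that the cusp area is at least $3.78$. That proof uses Mom technology, Milley's computer code, the classification of exceptional fillings of the 3-chain link, and SnapPea computations with Moser's verification. Adams's waist-size theorem is needed as well.

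We use none of these. When all the tangles are reflections of one another, the difficulty disappears and each contributes at least $1$ to the meridian. Repeated doubling reduces the general case to this one. Combining these two observations is the new step.

The reduction (inequality (4) below) is the power-of-two case of the bracelet-link inequality of Adams, Capovilla-Searle, Li, Li, McErlean, Simons, Stewart and Wang [AC], who take the volumes of the symmetric links as given data. It is also analogous to the chessboard estimates of statistical mechanics [FILS]. We prove it in full, by a short induction. The horoball argument in Lemma 3 comes from [AB, Theorem 4.2]. Belted sums are due to Adams [A1], and their use for this problem is due to [FKP2]. Theorem B is an application of Gromov's degree inequality.

## 2. Quoted results

"Hyperbolic" always means complete and of finite volume. Besides Mostow–Prasad rigidity and textbook 3-manifold topology, Theorem A uses the following results. All predate [FKP2].

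**(F1)** [A1] An incompressible, properly embedded thrice-punctured sphere in a hyperbolic 3-manifold is isotopic to a totally geodesic one. Every homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry.

**(F2)** Let $J$ have a connected prime alternating diagram $D$ other than the standard diagram of a $(2,q)$ torus link. Then $J$ is hyperbolic [M], and $\operatorname{vol}(J)\ge \frac{v_8}{2}(\operatorname{tw}(D)-2)$ by [L] and [AST, §2]. Moreover, let $C$ bound a twice-punctured disk perpendicular to the projection sphere, and meet that sphere in two distinct, non-adjacent regions. Then $J\cup C$ is hyperbolic [A2].

**(F3)** Hyperbolic Dehn filling decreases volume [T1, §6.5]. If a slope has length at least $\ell>2\pi$ on an embedded cusp neighbourhood of a hyperbolic manifold $M$, then the filled manifold is hyperbolic, with volume at least $c(\ell)\operatorname{vol}(M)$ [FKP1, Theorem 1.1].

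**(F4)** [T2] An irreducible link exterior in which every incompressible torus is boundary-parallel is hyperbolic or Seifert fibred.

**(F5)** [AST, Theorem 9.1] Cut a hyperbolic 3-manifold $M$ along a two-sided essential surface, and double the result along the copies of that surface. If the double $N$, which may be disconnected, is hyperbolic, then $\operatorname{vol}(M)\ge\frac12\operatorname{vol}(N)$.

## 3. Belted tangles

Regard a tangle $x$ as lying in $D^2\times[0,1]$, with two endpoints on each of the west and east end disks. Write $xy$ for concatenation, and $\bar x$ for the image of $x$ under the reflection $t\mapsto1-t$. Thus $\overline{xy}=\bar y\,\bar x$.

Identify the end disks and embed the resulting solid torus in $S^3$ in the standard way. This closes $x$ to a link $K(x)$. We have $K(xy)=K(yx)$, and the Conway sum of $T_1,\dots,T_n$ is $K(T_1\cdots T_n)$.

The *belt* $C$ is the core of the complementary solid torus. Put
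$$M(x)=S^3\setminus(K(x)\cup C),\qquad P(x)=(\operatorname{int}D^2\times[0,1])\setminus x .$$
The boundary of $P(x)$ consists of two thrice-punctured spheres, its *faces*. Identifying them gives $M(x)$.

Call $x$ *good* if $P(x)$ is hyperbolic with totally geodesic faces, and write $v(x)$ for its volume. Mirror images of a good tangle are good and have the same volume.

If $M(x)$ is hyperbolic, then $x$ is good by (F1). Indeed, the face is incompressible, because each essential simple closed curve on it is parallel to an essential curve on a cusp torus.

Conversely, (F1) lets us glue faces of good tangles by isometries. The result is complete, because horospherical annuli of a common small circumference match up. So if $x$ and $y$ are good, then $M(x)$ is hyperbolic, $xy$ is good, and
$$\operatorname{vol}M(x)=v(x),\qquad v(xy)=v(x)+v(y).\tag{3}$$

**Lemma 1.** *A Conway sum of two or more connected prime tangle diagrams is a prime diagram.*

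*Proof.* In a connected prime tangle, at least four edges leave any nonempty set of crossings, counting edges to the corners. To see this, we may assume that the set spans a connected subgraph. The number of edges leaving it is even and nonzero. If it were two, the outer boundary of a neighbourhood of the subgraph would violate primeness.

If the sum is not prime, its crossings split into nonempty sets $X,Y$ joined by at most two edges. Some tangle $T$ meets both sets, since otherwise at least four edges would join them.

Suppose $e\le2$ edges of $T$ join $X$ to $Y$. Counting the edges that leave $X\cap T$ and $Y\cap T$ gives $2e+4\ge8$. Hence $e=2$, and each of these two sets is attached to two corners of $T$. The other tangles form a connected graph attached to all four corners. This yields a third edge from $X$ to $Y$, a contradiction. ∎

**Lemma 2.** *Admissible tangles are good. If $D$ is the Conway sum of admissible tangles $T_1,\dots,T_n$, with $n\ge2$, then*
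$$v(T_1\cdots T_n)\ge\tfrac{v_8}{2}(\operatorname{tw}(D)-2).$$

*Proof.* Let $T$ be admissible. Let $\sigma$ be the two-crossing east–west twist whose sign makes the diagram of $K(T\sigma)$ alternating. This diagram is prime by Lemma 1. It is not a standard $(2,q)$ diagram, since deleting $\sigma$ would then leave an east–west twist.

The belt meets the projection sphere in the two regions bordering the bigon of $\sigma$. These regions are distinct by primeness, and non-adjacent because they have the same checkerboard colour. So $M(T\sigma)$ is hyperbolic by (F2). A full twist along the face gives $M(T)\cong M(T\sigma)$. Hence $T$ is good.

Next, change crossings of $D$ to obtain an alternating diagram $D'$. A connected projection has exactly two alternating choices of crossings. So $D'$ is the sum of tangles $T_j'$, each equal to $T_j$ or to its mirror image in the projection plane.

If $D'$ is a standard $(2,q)$ diagram, then $\operatorname{tw}(D)=1$ and there is nothing to prove. Otherwise (3), (F3), Lemma 1 and (F2) give
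$$v(T_1\cdots T_n)=\operatorname{vol}M(T_1'\cdots T_n')\ge\operatorname{vol}K(T_1'\cdots T_n')\ge\tfrac{v_8}{2}(\operatorname{tw}(D')-2).$$
Finally, $\operatorname{tw}(D')=\operatorname{tw}(D)$. ∎

## 4. The symmetric case

To treat hyperbolicity and volume together, put
$$V(x)=\begin{cases}\operatorname{vol}K(x)&\text{if $K(x)$ is hyperbolic,}\\-\infty&\text{otherwise.}\end{cases}$$

**Lemma 3.** *If $x$ is good and $m\ge8$ is even, then $V\bigl((x\bar x)^{m/2}\bigr)\ge c(m)\,m\,v(x)$.*

*Proof.* The hyperbolic manifold $M=M((x\bar x)^{m/2})$ consists of $m$ isometric copies of $P(x)$, so it has volume $m\,v(x)$. The faces form an embedded totally geodesic surface $S$. Deep in the belt cusp, $S$ cuts a horospherical torus into $m$ isometric annuli, and the meridian crosses each once.

Expand the belt cusp until it first touches itself. In the upper half-space model, let one lift of it be the horoball $H$ above height $1$. The lifts of $S$ through $\infty$ are parallel vertical planes with a constant spacing $w$. The meridian has length at least $mw$.

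We show that $w\ge1$. Let $H'$ be a translate of $H$ tangent to $H$, with ideal centre $z$. A deck transformation takes $H$ to $H'$, so the lifts of $S$ through $z$ cut $\partial H'$ in parallel lines with spacing $w$. One of these lines lies at a distance $d$, with $0<d\le w$, from the point of tangency.

Inversion in the unit sphere about $z$ exchanges $H$ and $H'$ and fixes the point of tangency. It takes the lift of $S$ containing our line to a vertical plane at distance $d$ from $z$. That lift is therefore a hemisphere of diameter $1/d$. Since $S$ is embedded, this hemisphere lies between two consecutive vertical lifts. Thus $w\ge1/d\ge1/w$, and so $w\ge1$.

The meridian therefore has length at least $m>2\pi$. Filling along it gives the complement of $K((x\bar x)^{m/2})$, and (F3) finishes the proof. ∎

## 5. Doubling

**Lemma 4.** *For all tangles $x$ and $y$, we have $V(xy)\ge\frac12V(x\bar x)+\frac12V(y\bar y)$.*

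*Proof.* We may assume that $K(x\bar x)$ and $K(y\bar y)$ are hyperbolic. The two disks that are bounded by the belt and separate $x$ from $y$ form a sphere. It splits the exterior of $K(xy)$ as $E=E_x\cup_\Sigma E_y$, where $\Sigma$ is a four-holed sphere. The doubles of $E_x$ and $E_y$ along $\Sigma$ are the exteriors of $K(x\bar x)$ and $K(y\bar y)$.

By rigidity, the reflections of these doubles are realized by isometries. So each half is hyperbolic with $\Sigma$ as totally geodesic boundary. Each half therefore has the following standard properties:

- it is irreducible, and $\Sigma$ is incompressible in it;
- every incompressible torus is parallel to a boundary torus;
- every incompressible annulus with boundary in $\Sigma$ is parallel into $\Sigma$, or is a tube bounding a regular neighbourhood of an arc of the tangle.

It follows that $E$ is irreducible and that $\Sigma$ is essential in $E$. Isotope an incompressible torus in $E$ to meet $\Sigma$ minimally. It then lies in one half or is a union of tubes. In either case it is boundary-parallel.

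If $E$ were Seifert fibred, then $\Sigma$ would be horizontal, since $\chi(\Sigma)<0$. The halves would be $I$-bundles and their doubles would be circle bundles, contrary to hyperbolicity. So $K(xy)$ is hyperbolic by (F4), and the inequality is (F5). ∎

Define
$$u_1(x)=V(x),\qquad u_m(x)=\tfrac1m V\bigl((x\bar x)^{m/2}\bigr)\quad(m=2,4,8,\dots).$$

**Lemma 5.** *For $m=1,2,4,\dots$ and all tangles $x,y$, we have $u_m(xy)\ge u_{2m}(x)+u_{2m}(y)$.*

*Proof.* Consider the statement
$$V\bigl((xy)^k\bigr)\ge\tfrac12V\bigl((x\bar x)^k\bigr)+\tfrac12V\bigl((y\bar y)^k\bigr)\quad\text{for all }x,y.\tag{$*_k$}$$
Lemma 4 is both $(*_1)$ and the case $m=1$.

Assume $(*_k)$. Apply it first to the pair $(xy,\,xy)$. Then apply it to the pair $(\bar xx,\,y\bar y)$, each member of which is its own reflection. Since $V$ is invariant under cyclic permutation, we get
$$V\bigl((xy)^{2k}\bigr)\ \ge\ V\bigl((xy\,\bar y\bar x)^k\bigr)\ =\ V\bigl((\bar xx\,y\bar y)^k\bigr)\ \ge\ \tfrac12V\bigl((x\bar x)^{2k}\bigr)+\tfrac12V\bigl((y\bar y)^{2k}\bigr).$$
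The two ends give $(*_{2k})$, so this chain holds for $k=1,2,4,\dots$. Its last inequality, divided by $2k$, is the lemma for $m=2k$. ∎

**Proof of Theorem A.** Group $T_1,\dots,T_n$ into $m$ nonempty consecutive blocks $x_1,\dots,x_m$. Each block is good, by Lemma 2 and the gluing in §3. Halving repeatedly with Lemma 5 gives
$$V(x_1\cdots x_m)\ \ge\ u_2(x_1\cdots x_{m/2})+u_2(x_{m/2+1}\cdots x_m)\ \ge\ \cdots\ \ge\ \sum_{i=1}^m u_m(x_i).\tag{4}$$
Since $m\ge8$, Lemma 3, equation (3) and Lemma 2 give
$$\sum_{i=1}^m u_m(x_i)\ \ge\ c(m)\sum_{i=1}^m v(x_i)\ =\ c(m)\,v(T_1\cdots T_n)\ \ge\ \frac{v_8}{2}\,c(m)\,(\operatorname{tw}(D)-2).$$
In particular $V(x_1\cdots x_m)>-\infty$. So $K$ is hyperbolic and satisfies the stated bound. ∎

## 6. Periodic links

For a link exterior $X$, let $\|X\|$ be the infimum of the $\ell^1$-norms of real singular relative cycles representing the fundamental class $[X,\partial X]$. By the theorem of Gromov, Thurston and Soma ([G], [T1, Chapter 6], [S]), $v_3\|X\|$ is the total volume of the hyperbolic pieces of $X$. This fact is also used in [FKP2].

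**Proof of Theorem B.** The quotient map $q\colon S^3\to S^3$ of the rotation has degree $p$. A thin invariant tubular neighbourhood of $K$ is the full preimage of a tubular neighbourhood of $K'$. So $q$ restricts to a degree-$p$ map of exteriors $(X,\partial X)\to(X',\partial X')$. If a relative cycle $\zeta$ represents $[X,\partial X]$, then $\frac1p q_*\zeta$ represents $[X',\partial X']$ and has norm at most $\frac1p\|\zeta\|_1$. Hence $\|X\|\ge p\|X'\|$. Multiplying by $v_3$ gives the theorem. ∎
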